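\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}
\usepackage[colorlinks]{hyperref}

\title[Conjugation invariant means and medians]{Conjugation invariant means and medians in CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cat}{{\upshape CAT($0$)}\xspace}
\newcommand{\defeq}{\coloneqq}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\med}{med}

\begin{document}

\begin{abstract}
Duchesne, Tucker-Drob and Wesolek proved that if a group acts essentially and non-elementarily on an irreducible finite dimensional \cat cube complex, then its conjugation invariant means concentrate on the stabilizer of each point of some nonempty invariant closed convex subspace. We give a short combinatorial proof of this theorem. A counting argument shows that almost no group element moves a suitable half-space off itself. An element which moves none of three such half-spaces off itself must fix their median.
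\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{mean} on a group $G$ is a finitely additive probability measure defined on all subsets of $G$. The group is \textbf{inner amenable} when some atomless mean on it is invariant under conjugation. This property originates in work of Effros \cite{Ef75} on property Gamma for group von Neumann algebras; see also \cite{BdlH86}. One way to decide whether it holds is to find small subgroups which carry all conjugation invariant means. Duchesne, Tucker-Drob and Wesolek \cite{DTW} showed that actions on \cat cube complexes supply such subgroups, even when the actions are far from proper.

\subsection{Groups acting on \cat cube complexes}
The purpose of this note is to give a simple proof of their main theorem \cite[Theorem 1.4]{DTW}. We write $G_x$ for the stabilizer of a point $x$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
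Let $X$ be an irreducible finite dimensional \cat cube complex, with an essential and non-elementary action of a group $G$. Then $X$ has a nonempty $G$-invariant closed convex subspace $X_0$ such that $m(G_x)=1$ whenever $x\in X_0$ and $m$ is a conjugation invariant mean on $G$.
\end{thm}

In \cite{DTW}, this result leads to characterizations of inner amenability for amalgams, HNN-extensions and graph products.

The original proof has four stages. Averaging Busemann functions shows that almost every element is elliptic. A transversality argument then shows that almost every element has a fixed point in a given half-space, and subsequently in a given ball. For a mean which is idempotent under convolution, a circumcenter-type minimization yields a point fixed by almost every element. Finally, the Markov--Kakutani theorem and Ellis's Lemma reduce the general case to the idempotent one.

None of these stages is needed here. We ask only whether an element $g$ moves a half-space $\fh$ off itself, that is, whether $g\fh\cap\fh=\emptyset$. For each of three pairwise disjoint half-spaces, almost no element does so (Lemma~\ref{lem:means}). The three half-spaces can be chosen so far apart that all triples of vertices, one from each, have the same median $v$ (Proposition~\ref{prop:triple} and Lemma~\ref{lem:median}). Almost every element then carries some such triple to another one, and therefore fixes $v$. The vertex $v$ is chosen before the mean, and the argument gives a linear estimate for almost invariant means (Remark~\ref{rmk:quant}).

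\subsection{Earlier work}
Apart from basic facts on cube complexes, we quote two results of Caprace and Sageev \cite{CS}, the Flipping Lemma and the Irreducibility Criterion. Neither involves means, and both already underlie the proof in \cite{DTW}.

The geometric ingredients are known. Proposition~\ref{prop:triple} can be extracted from \cite[Sections 5 and 7]{CS}; see also \cite[Section 2.3]{KS}. Lemma~\ref{lem:median} is a finite form of the fact that three distinct strongly separated ultrafilters have a vertex as their median, which is due to Kar and Sageev \cite[Lemma 2.8]{KS}; see also Fern\'os, L\'ecureux and Math\'eus \cite{FLM}. Such medians are used to produce fixed vertices in \cite[Lemma 3.3]{KS} and, for non-proper actions, in \cite{ABG}. We include proofs of both statements.

Lemma~\ref{lem:means} belongs to the tradition of paradoxical decompositions for the conjugation action, as in \cite{Ef75, BdlH86} and in Marrakchi's argument for amalgams \cite[Remark 5.4]{DTW}. Inequalities of the same shape as ours, for sets defined by the position of fixed points, close the proof of \cite[Proposition 4.5]{DTW}. Our contribution is to apply this count to the elements which displace a half-space, where it needs no preparation, and to observe that medians then finish the proof.

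\section{Preliminaries on means}

Let $G$ act on a set $V$. For $A\subseteq V$ we put $A^*\defeq V\setminus A$ and
\[
D(A)\defeq\{g\in G \mid gA\cap A=\emptyset\}.
\]
Note that $D(B)\subseteq D(A)$ when $A\subseteq B$, and that $D(sA)=sD(A)s^{-1}$ for $s\in G$.

\begin{lem}\label{lem:means}
Let $A_1,A_2,A_3$ be pairwise disjoint nonempty subsets of $V$, and suppose that there are $s_1,s_2,s_3\in G$ with $s_iA_i^*\subseteq A_i$. Then $m(D(A_i))=0$ for $i=1,2,3$ and every conjugation invariant mean $m$ on $G$.
\end{lem}

\begin{proof}
Put $d_i\defeq m(D(A_i))$. Since $D(A_i)\subseteq D(s_iA_i^*)=s_iD(A_i^*)s_i^{-1}$, we have
\begin{equation}\label{eq:flip}
d_i\leq m(D(A_i^*)).
\end{equation}
Let $\{i,j,k\}=\{1,2,3\}$. An element of $D(A_i^*)$ maps $A_i^*$ into $A_i$, so it maps $A_k$ into $A_i$. Likewise, an element of $D(A_j^*)$ maps $A_k$ into $A_j$. Hence $D(A_i^*)$ and $D(A_j^*)$ are disjoint subsets of $D(A_k)$, and \eqref{eq:flip} gives
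\[
d_i+d_j\leq d_k .
\]
Summing over $k$, we get $2(d_1+d_2+d_3)\leq d_1+d_2+d_3$. Thus every $d_i$ is zero.
\end{proof}

\section{Conjugation invariant means and \cat cube complexes}

\subsection{Generalities}
Let $X$ be a finite dimensional \cat cube complex with vertex set $V$ and visual boundary $\partial X$. Metric notions refer to the \cat metric, and groups act by cubical automorphisms. The complex is \textbf{irreducible} if it is not a nontrivial product of cube complexes. An action is \textbf{essential} if no orbit lies within bounded distance of a half-space. As in \cite{DTW}, it is \textbf{non-elementary} if $\partial X$ has no invariant subset consisting of one or two points.

We identify a half-space $\fh$ with its set of vertices, so that the opposite half-space is $\fh^*=V\setminus\fh$. The hyperplane between them is denoted by $\hat\fh$. A hyperplane \textbf{cuts} a subset of $V$ if it separates two vertices of that subset. We use the following standard facts; see \cite{Sa14} and \cite[Section 2]{CS}.
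\begin{itemize}
\item The number of hyperplanes separating two distinct vertices is finite and nonzero.
\item A hyperplane crosses $\hat\fh$ if and only if it cuts both $\fh$ and $\fh^*$.
\item Given $x_1,x_2,x_3\in V$, a unique vertex lies in all half-spaces containing at least two of the $x_i$. It is the \textbf{median} $\med(x_1,x_2,x_3)$, and it depends equivariantly on the triple.
\end{itemize}
Two disjoint hyperplanes are \textbf{strongly separated} if no hyperplane crosses both of them. Here are the two results that we quote.

\begin{thm}[{Caprace--Sageev, \cite[Section 1.2]{CS}}]\label{thm:CS}
Let a group $G$ act essentially, and without a fixed point in $\partial X$, on an unbounded finite dimensional \cat cube complex $X$.
\begin{enumerate}
\item \textup{(Flipping Lemma)} For each half-space $\fh$ there is $s\in G$ with $s\fh^*\subsetneq\fh$.
\item \textup{(Irreducibility Criterion)} If $X$ is irreducible, then it has a pair of strongly separated hyperplanes.
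\end{enumerate}
\end{thm}

For half-spaces $\fa$ and $\fh$, we write $\fa\Subset\fh$ if $\fa\subseteq\fh$ and no hyperplane cuts both $\fa$ and $\fh^*$. This relation is invariant under $\Aut(X)$, it is equivalent to $\fh^*\Subset\fa^*$, and it persists when $\fa$ is made smaller or $\fh$ larger. If $\fa\subseteq\fh$, then a hyperplane cutting $\fa$ and $\fh^*$ also cuts $\fh$ and $\fa^*$, so it crosses $\hat\fa$ and $\hat\fh$. Thus strongly separated hyperplanes bound half-spaces with $\fa\Subset\fh$.

\subsection{Main theorem}
We begin by finding three half-spaces which are far apart.

\begin{prop}\label{prop:triple}
Let $G$ act essentially and non-elementarily on an unbounded irreducible finite dimensional \cat cube complex $X$. Then there are pairwise disjoint half-spaces $\fh_1,\fh_2,\fh_3$ and half-spaces $\fa_i\Subset\fh_i$ for $i=1,2,3$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:CS}, there are half-spaces $\fa\Subset\fk$ and elements $s,t\in G$ with $s\fa^*\subsetneq\fa$ and $t\fk\subsetneq\fk^*$. Then $\gamma\defeq st$ satisfies $\gamma\fk\subsetneq s\fk^*\subseteq s\fa^*\subsetneq\fa$. So the half-spaces $\fk_n\defeq\gamma^n\fk$ are strictly decreasing, and $\fk_{n+1}\Subset\fk_n$ for all $n\in\mathbb{Z}$. Let $S\defeq\fk_0\setminus\fk_1$. Since two vertices are separated by only finitely many hyperplanes, no vertex lies in all of the $\fk_n$ or in none of them. Hence the sets $\gamma^nS$ cover $V$.

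We claim that $S$ is infinite. Otherwise $X$ lies within bounded distance of a $\langle\gamma\rangle$-orbit. As $X$ is unbounded, $\gamma$ has no fixed point. Automorphisms of $X$ are semisimple \cite{Br99}, so $\gamma$ translates along a geodesic line, and $X$ lies within bounded distance of this line. Then $\partial X$ has exactly two points, contrary to non-elementarity.

It follows that infinitely many hyperplanes cut $S$. Fix vertices $p\in\fk_2$ and $q\in\fk_{-1}^*$, and choose a hyperplane $\hat\fl$ which cuts $S$ and does not separate $p$ from $q$, say $p,q\in\fl^*$. Because $\hat\fl$ cuts both $\fk_1^*$ and $\fk_0$, the relations $\fk_2\Subset\fk_1$ and $\fk_0\Subset\fk_{-1}$ show that it cuts neither $\fk_2$ nor $\fk_{-1}^*$. These two half-spaces therefore lie in $\fl^*$, and
\[
\fh_1\defeq\fk_2,\qquad \fh_2\defeq\fk_{-1}^*,\qquad \fh_3\defeq\fl
\]
are pairwise disjoint. Take $\fa_1\defeq\fk_3$ and $\fa_2\defeq\fk_{-2}^*$. Finally, choose $u\in G$ with $u\fh_3^*\subseteq\fh_3$ and take $\fa_3\defeq u\fa_1$, so that $\fa_3\Subset u\fh_1\subseteq\fh_3$.
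\end{proof}

\begin{lem}\label{lem:median}
Let $\fh_1,\fh_2,\fh_3$ be pairwise disjoint half-spaces, and let $\fa_i\Subset\fh_i$. Then $\med$ is constant on $\fa_1\times\fa_2\times\fa_3$.
\end{lem}

\begin{proof}
By symmetry it suffices to vary the first coordinate. Let $x_i\in\fa_i$ and $x_1'\in\fa_1$, and suppose that some hyperplane separates $\med(x_1,x_2,x_3)$ from $\med(x_1',x_2,x_3)$. Each median lies on the same side as the majority of its triple. So the hyperplane separates $x_2$ from $x_3$, and $x_1$ from $x_1'$. It thus cuts both $\fh_1^*$ and $\fa_1$, contradicting $\fa_1\Subset\fh_1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ act essentially and non-elementarily on an irreducible finite dimensional \cat cube complex $X$. Then
\[
X_0\defeq\{x\in X\mid m(G_x)=1\text{ for every conjugation invariant mean $m$ on $G$}\}
\]
contains a vertex, and it is $G$-invariant, convex and closed.
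\end{thm}

\begin{proof}
We may assume that $X$ is not a point. It then has a half-space, so it is unbounded by essentiality. Let $\fa_1,\fa_2,\fa_3$ be given by Proposition~\ref{prop:triple}, and let $v$ be the constant value of $\med$ on $\fa_1\times\fa_2\times\fa_3$. If $g\in G$ lies in none of the sets $D(\fa_i)$, then we can choose vertices $x_i\in\fa_i$ with $gx_i\in\fa_i$, and
\[
gv=g\med(x_1,x_2,x_3)=\med(gx_1,gx_2,gx_3)=v.
\]
In other words,
\begin{equation}\label{eq:cover}
G\setminus G_v\subseteq D(\fa_1)\cup D(\fa_2)\cup D(\fa_3).
\end{equation}
By the Flipping Lemma, the pairwise disjoint sets $\fa_i$ satisfy the hypothesis of Lemma~\ref{lem:means}. The right side of \eqref{eq:cover} is therefore null for every conjugation invariant mean, and $v\in X_0$.

The set $X_0$ is invariant because $G_{gx}=gG_xg^{-1}$. It is convex because $G_x\cap G_y$ fixes the geodesic $[x,y]$ pointwise. To see that it is closed, let $x\in\overline{X_0}$. The barycentric subdivision of $X$ has finitely many shapes of simplices, so every simplex passing close enough to $x$ contains $x$ \cite[Chapter I.7]{BH99}. Hence there is $y\in X_0$ such that the smallest simplex containing $y$ also contains $x$. The group $G_y$ preserves this simplex, and fixes it pointwise since its vertices are centers of cubes of distinct dimensions. Thus $G_y\leq G_x$, and $x\in X_0$.
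\end{proof}

\subsection{Two remarks}

\begin{rmk}\label{rmk:quant}
To obtain $m(G_v)=1$ we used invariance under only three elements, namely any $s_i\in G$ with $s_i\fa_i^*\subseteq\fa_i$. Approximate invariance also gives information. Suppose that $m$ is a mean with $m(s_iEs_i^{-1})\leq m(E)+\delta$ for $i=1,2,3$ and all $E\subseteq G$. Then \eqref{eq:flip} holds with an error of $\delta$, so $d_i+d_j\leq d_k+2\delta$. Summing gives $d_1+d_2+d_3\leq6\delta$, and \eqref{eq:cover} yields
\[
m(G_v)\geq 1-6\delta .
\]
\end{rmk}

\begin{rmk}
When $X$ is a tree, no two hyperplanes cross, so $\fh\Subset\fh$ for every half-space. One can then take for $\fa_i=\fh_i$ three branches at any vertex $v$ of degree at least three. In this case \eqref{eq:cover} says that an automorphism which moves $v$ must move one of these branches off itself.
\end{rmk}

\end{document}
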